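# Geodesic coordinates in cosmology: integrability and range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all the FLRW universes in which the time measured by a freely falling clock of generic momentum is an elementary function. We allow any finite mixture of fluids with constant real equation of state parameters, any spatial curvature, and a cosmological constant, as well as any algebraic Friedmann equation. The classification contains the known flat power laws and new curved families, and it excludes the ΛCDM model. We also show that geodesic coordinates are not confined below the apparent horizon, and we give a necessary and sufficient condition for non-comoving radial clocks to chart the entire spacetime.

## 1 Introduction

Gautreau and Hoffmann labelled the events of Schwarzschild spacetime by their areal radius and by the reading of clocks dropped in succession from a fixed radius [1]. Gautreau carried this idea over to the de Sitter and Einstein-de Sitter universes [2,3]. Vachon, Vanderwee, and Faraoni took it up for general Friedmann-Lemaître-Robertson-Walker (FLRW) spaces [4] and reached two conclusions. First, for a spatially flat universe containing one fluid with rational equation of state parameter $w$, the geodesic time is elementary when $w=(2n-3)/3$ with $n$ an integer, and only then. Second, geodesic coordinates are limited to the region below the apparent horizon.

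The first conclusion leaves out spatial curvature, mixtures of fluids, and irrational $w$. It rests on the Chebyshev theorem, which has also been applied to the Friedmann equation and to cosmological distances [5,6], but which covers only binomial integrands. The geodesics themselves are known by quadratures for every curvature [7]. Cunningham *et al.* evaluated these quadratures, using special functions where needed, for flat universes with one source. They reported that no closed form exists when a cosmological constant $\Lambda$ is added to matter [8]. To our knowledge, no general criterion is available.

As for the second conclusion, the Painlevé-Gullstrand coordinates of flat FLRW space do cross the horizon, but their clocks are comoving [9]. Non-comoving charts of the Martel-Poisson type [10] have been constructed for static universes [11].

Here we give a necessary and sufficient condition for elementary integrability at generic momentum (Sec. 3). We then show that clocks released from rest, as in [4], provide coordinates extending arbitrarily far beyond the apparent horizon of an accelerating universe. Finally, we characterize the universes that admit global non-comoving geodesic coordinates (Sec. 4).

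The signature is ${-}{+}{+}{+}$, units are such that $G=c=1$, and an overdot denotes a derivative with respect to the comoving time $t$.

## 2 Geodesic observers in FLRW universes

### 2.1 Radial timelike geodesics

We write the line element as
$$
ds^2=-dt^2+a^2(t)\left[d\chi^2+S^2(\chi)\,d\Omega_{(2)}^2\right],
$$
where $S=\sin\chi,\ \chi,\ \sinh\chi$ for $k=+1,0,-1$. The areal radius is $R=aS$. We set $H=\dot a/a$, $S_\chi=dS/d\chi$, and $A=H^2+k/a^2$. The apparent horizon is located at $AR^2=1$.

Along a radial geodesic with proper time $\tau$, the momentum $p=a^2\,d\chi/d\tau$ is conserved and
$$
\gamma\equiv\frac{dt}{d\tau}=\sqrt{1+p^2/a^2}\,.
$$
The proper time and the comoving displacement accumulated since $t_0$ are [7]
$$
T=\int_{t_0}^t\frac{a\,dt}{\sqrt{a^2+p^2}}\,,\qquad
D=\int_{t_0}^t\frac{p\,dt}{a\sqrt{a^2+p^2}}\,. \tag{1}
$$
We will also need
$$
L\equiv\frac{\partial D}{\partial p}=\int_{t_0}^t\frac{a\,dt}{(a^2+p^2)^{3/2}}\,,\qquad
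\frac{\partial T}{\partial p}=-pL\,. \tag{2}
$$
For $k=0$, $T$ is the integral studied in [4], with $p^2=\beta_0/\alpha_0$ in the notation of that paper. For $k\neq0$ the two differ, because the Christoffel symbol $\Gamma^r_{rr}$ is missing from the radial geodesic equation used there.

A clock released from rest at $R_0$ is the "untethered galaxy" of [12]. For $S_\chi>0$, the condition $dR/d\tau=\gamma HR+pS_\chi/a=0$ gives
$$
p=-\frac{\dot a R_0}{\sqrt{1-AR_0^2}}\,, \tag{3}
$$
evaluated at the time of release. The requirement $AR_0^2<1$ is the bound found in [4]. It restricts the point of release, but not the events that the clock visits later.

### 2.2 Geodesic coordinates

Replacing $t$ with the reading of a single clock, as in [4], relabels the comoving slices and gives $g^{\tau\tau}=-1/\gamma^2$. The Gautreau-Hoffmann time satisfies instead the Hamilton-Jacobi equation
$$
g^{ab}\nabla_a\tau\nabla_b\tau=-1\,,\qquad \partial_t\tau>0\,, \tag{4}
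$$
and requires a synchronized family of clocks [13].

Let the clock labelled $\sigma$ start at $(t_0(\sigma),\chi_0(\sigma))$ with momentum $p(\sigma)$ and reading $\tau_0(\sigma)$. Afterwards, $\chi=\chi_0+D$ and $\tau=\tau_0+T$. We synchronize the family by imposing
$$
\tau_0'=\gamma_0t_0'-p\chi_0'\,, \tag{5}
$$
where a prime denotes $d/d\sigma$ and a subscript $0$ refers to the starting event. Equations (1), (2), and (5) give
$$
J\equiv\left.\frac{\partial\chi}{\partial\sigma}\right|_t=\chi_0'-\frac{p\,t_0'}{a_0^2\gamma_0}+p'L\,,\qquad
\left.\frac{\partial\tau}{\partial\sigma}\right|_t=-pJ\,. \tag{6}
$$
It follows that
$$
dt=\gamma\,(d\tau+pJ\,d\sigma)\,,\qquad d\chi=\frac{p}{a^2}\,d\tau+\gamma^2J\,d\sigma\,. \tag{7}
$$
Hence $d\tau=\gamma\,dt-p\,d\chi$, Eq. (4) holds, and
$$
ds^2=-d\tau^2+(a^2+p^2)J^2d\sigma^2+R^2d\Omega_{(2)}^2\,.
$$
The caustics of the family are the zeros of $J$.

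### 2.3 Line element in terms of the areal radius

Define
$$
U=\gamma HR+\frac pa\,S_\chi\,,\qquad E=\gamma S_\chi+\frac pa\,HR\,,
$$
so that $E^2=U^2+1-AR^2$. Equation (7) yields
$$
dR=U\,d\tau+a\gamma JE\,d\sigma\,. \tag{8}
$$
Wherever $J\ne0$ and $E\neq0$, the line element therefore takes the Gautreau form
$$
ds^2=-d\tau^2+\frac{(dR-U\,d\tau)^2}{E^2}+R^2d\Omega_{(2)}^2\,. \tag{9}
$$
On or below the apparent horizon, $E$ can vanish only if $U$ does too, which requires $H=S_\chi=0$. Thus, *in an expanding universe, a caustic-free family of radial clocks always gives coordinates $(\tau,R)$ that are regular at the apparent horizon.*

Along each clock we have $\dot\gamma=-p^2H/(a^2\gamma)$ and $\dot\chi=p/(a^2\gamma)$. Since $S_{\chi\chi}=-kS$, these give
$$
\dot E=p\,S\left(\dot H-\frac{k}{a^2}\right). \tag{10}
$$

## 3 Elementary geodesic coordinates

### 3.1 Integrability criterion

Consider an epoch with $\dot a>0$; the contracting case follows by time reversal. We assume one of the following:

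(a) $\dot a^2$ is a finite sum of real powers of $a$;

(b) $\dot a$ is an algebraic function of $a$.

Case (a) describes any finite mixture of non-interacting fluids with constant equation of state parameters, for any $k$ and $\Lambda$. Case (b) includes many modified Friedmann equations.

We call a function *elementary* if it is obtained from $t$, $a$, and complex constants by finitely many algebraic operations, exponentials, and logarithms. Allowing both $t$ and $a$ means that our negative results apply to $T(t)$ and to $T(a)$.

**Criterion.** *The geodesic time $T$ is elementary for uncountably many values of $p$ if and only if*
$$
\frac1{\dot a}=r_0(a^2)+\sum_{i=1}^n r_i(a^2)\sqrt{a^2-x_i}\,, \tag{11}
$$
*where $r_0,\dots,r_n$ are rational functions and the $x_i$ are distinct complex constants, one of which may be zero. The same statement holds for $D$. When (11) holds, $t$, $T$, and $D$ are elementary functions of $a$ alone for every $p$.*

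Set $x=a^2$ and $y=p^2$. In this section and in the Appendix, a prime denotes $d/dx$. Up to constant factors, both integrals (1) have the form
$$
\int\frac{f(x)\,dx}{\sqrt{x+y}}\,, \tag{12}
$$
with $f=1/\dot a$ for $T$ and $f=1/(x\dot a)$ for $D$.

Sufficiency is immediate. If (11) holds, each term of (12) is rational in $x$ and in the square root of a polynomial of degree at most two, so an Euler substitution integrates it. The same is true of $t=\int da/\dot a$ in the variable $a$. The next two subsections prove necessity.

### 3.2 Reduction to Liouville form

We use Liouville's theorem [14]. Let $h$ belong to a differential field with constants $\mathbb C$. If $h$ has a primitive in an elementary extension with the same constants, then
$$
h=v'+\sum_l c_l\,\frac{u_l'}{u_l}\,, \tag{13}
$$
with $v,u_l$ in the original field and $c_l\in\mathbb C$. We call this a *Liouville form*. By regrouping the $u_l$, the $c_l$ can be taken linearly independent over $\mathbb Q$.

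In case (a), write $\dot a^2=Q(x)=\sum_i C_ix^{\mu_i}$ with $C_i\ne0$ and $\mu_1<\mu_2<\dots$. Let $M$ be the additive group generated by $1/2$ and the $\mu_i$. In case (b), let $M=\frac12\mathbb Z$. Define
$$
\mathcal K_0=\mathbb C(x^m:m\in M)\,,\qquad \mathcal K=\mathcal K_0(\dot a)\,,\qquad \mathcal K_y=\mathcal K(\sqrt{x+y})\,.
$$
These are fields of meromorphic germs, closed under $d/dx$, with constants $\mathbb C$. The powers $x^m$, with $m$ running over a basis of $M$, are algebraically independent generators of $\mathcal K_0$. The fields $\mathcal K$ and $\mathcal K_y$ are algebraic over $\mathcal K_0$.

Choose a countable subfield $\mathbb F\subset\mathbb C$ containing:

- the group $M$;
- the numerical coefficients in the minimal polynomial of $\dot a$ over $\mathcal K_0$;
- all values of $x$ at which some branch of $f$ is singular, which form a countable set.

We call $y\in\mathbb C$ *generic* if it is transcendental over $\mathbb F$. Only countably many $y$ are not generic. For generic $y$, the elements of $\mathcal K$ are unbranched at $x=-y$, so $\sqrt{x+y}\notin\mathcal K$.

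Suppose that (12) is elementary for uncountably many $p$. It is then elementary for some generic $y$. We draw three consequences.

*First, $h=f/\sqrt{x+y}$ has a Liouville form in $\mathcal K_y$.* This follows directly from the theorem if $t$ is algebraic over $\mathcal K_y$. Otherwise, note that $t'=1/(2a\dot a)\in\mathcal K$, apply the theorem in $\mathcal K_y(t)$, and argue as in [14]. For a monic irreducible polynomial $\varpi\in\mathcal K_y[t]$, the derivative $\varpi'$ is non-zero and of lower degree. A pole of $v$ at $\varpi$ would give $v'$ a pole of order at least two, which the other terms in (13) cannot cancel. The independence of the $c_l$ then forbids zeros and poles of the $u_l$ at $\varpi$.

Hence $u_l\in\mathcal K_y$, and $v$ is a polynomial in $t$ with $v'\in\mathcal K_y$. Comparing its two leading coefficients gives $v=ct+v_0$, with $c\in\mathbb C$ and $v_0\in\mathcal K_y$. The automorphism $\sqrt{x+y}\to-\sqrt{x+y}$ of $\mathcal K_y$ over $\mathcal K$ reverses the sign of $h$ and fixes $t'$. Subtracting the transformed identity from (13) removes $ct'$, as required.

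*Second, the same is true for every generic $y$.* Given another generic $y_1$, there is an automorphism of $\mathbb C$ that fixes $\mathbb F$ and maps $y$ to $y_1$. Acting on coefficients, it extends to $\mathcal K_0$, where it commutes with $d/dx$ because $M\subset\mathbb F$. It extends further to an isomorphism $\mathcal K_y\to\mathcal K_{y_1}$ fixing $\dot a$. This isomorphism still commutes with $d/dx$, since derivations extend uniquely to algebraic extensions. It therefore transports (13) from $y$ to $y_1$.

*Third, $f\,(x+y)^{-j-1/2}$ has a Liouville form in $\mathcal K_y$ for every integer $j\ge0$ and every generic $y$.* Here we differentiate with respect to the parameter, an idea familiar from Manin's work on families of Abelian integrals [15]. Any derivation $\delta$ of $\mathcal K_y$ that commutes with $d/dx$ turns (13) into
$$
\delta h=\Big(\delta v+\sum_l c_l\frac{\delta u_l}{u_l}\Big)'+\sum_l(\delta c_l)\frac{u_l'}{u_l}\,. \tag{14}
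$$
Choose a derivation of $\mathbb C$ that vanishes on $\mathbb F$ and has $\delta y=1$. Extend it to $\mathcal K_y$ by setting $\delta x^m=0$. It commutes with $d/dx$ and annihilates $f$, so repeated use of (14) proves the claim.

### 3.3 Necessity of the criterion

We need the following restriction on local exponents, which is proved in the Appendix.

**Lemma.** *Let $g\in\mathcal K$ and let $N\ge0$ be an integer. Suppose that $g\,(x+y)^{-N-1/2}$ is the derivative of an element of $\mathcal K_y$ for every generic $y$. Let $\sum_\kappa b_\kappa(x-x_*)^\kappa$ be the expansion of a branch of $g$ at $x_*$, where $x_*$ is arbitrary if $\dot a$ is algebraic and $x_*=0$ otherwise. Then $b_\kappa=0$ unless*
$$
\kappa\in\{0,1,2,\dots\}\qquad\text{or}\qquad\kappa\in\{N-\tfrac32,\,N-\tfrac52,\dots\}\,. \tag{15}
$$

Let us first exclude irrational exponents in case (a). If some $\mu_i$ is irrational, there is a $\mathbb Q$-linear map $\ell:\mathbb R\to\mathbb Q$ with $\ell(1)=0$ and $\ell(\mu_i)\ne0$. The rule $\delta x^m=\ell(m)x^m$ defines a derivation that vanishes on $\mathbb C$ and on $x$, and that commutes with $d/dx$. The last sum in (14) now vanishes. The Lemma therefore applies, with $N=0$, to
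$$
g=\delta f=-\frac{f}{2Q}\sum_i\ell(\mu_i)\,C_ix^{\mu_i}\,.
$$
Let $\mu_j$ be the smallest exponent with $\ell(\mu_j)\neq0$. The leading exponent of $g$ at $x=0$ is $\kappa=\mu_j-3\mu_1/2$ for $T$, and one unit less for $D$. Then $\ell(\kappa)=\ell(\mu_j)$ if $j\ne1$, and $\ell(\kappa)=-\ell(\mu_1)/2$ if $j=1$. In both cases $\ell(\kappa)\ne0$, so $\kappa$ is irrational, contradicting (15).

We may therefore assume that $f$ is algebraic, so that $\mathcal K_y$ is the function field of a compact Riemann surface. Choose a polynomial $B(x)\not\equiv0$ such that all branches of $g=Bf$ are bounded near every finite $x$. Then choose $N\ge\deg B$ so large that $g\,x^{-N-1/2}=O(|x|^{-2})$ at infinity on all branches. Neither choice depends on $y$.

The function $B(x)(x+y)^{-N}$ is a linear combination, with constant coefficients, of the powers $(x+y)^{-j}$ with $0\le j\le N$. By Sec. 3.2, the coefficient of the differential
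$$
\omega=g\,(x+y)^{-N-1/2}\,dx
$$
has a Liouville form.

This differential is regular except over $x=-y$. There $z=\sqrt{x+y}$ is a local parameter, $g$ is even in $z$, and $\omega=2g\,z^{-2N}dz$. Hence $\omega$ has no residues. Taking residues in (13) gives $\sum_l c_l\,\mathrm{ord}\,u_l=0$ at every point. Since the $c_l$ are independent over $\mathbb Q$, the $u_l$ have no zeros or poles and are constant. Thus $\omega$ is exact and the Lemma applies to $g$.

Let $x_1,\dots,x_n$ be the finite branch points of $g$. Choose standard generators of the fundamental group of $\mathbb C\setminus\{x_1,\dots,x_n\}$, the $i$-th of which follows a path from the base point, circles $x_i$ once, and returns. Continue $g$ along the $i$-th path. According to (15), near $x_i$
$$
g=g_i(x)+\rho_i(x)\sqrt{x-x_i}\,,
$$
where $g_i$ is holomorphic. The function $\rho_i$ is rational, because only finitely many half-integer exponents can occur.

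Continue each square root back to the base point along its own path, and form
$$
g-\sum_i\rho_i(x)\sqrt{x-x_i}\,.
$$
The $i$-th generator leaves $g-\rho_i\sqrt{x-x_i}$ unchanged, and it does not affect the other square roots. The function above is therefore single-valued and algebraic, hence rational. Dividing by $B$, and multiplying by $x$ in the case of $D$, gives (11). This completes the proof.

Several terms can occur together in (11). For example, the flat self-accelerating braneworld [16] with a $w=-1/3$ fluid has $\dot a=ba+\sqrt{b^2a^2+C}$ with constants $b$ and $C$. Then $1/\dot a=(\sqrt{b^2a^2+C}-ba)/C$.

### 3.4 Fluid mixtures

In case (a) the criterion simplifies. Equation (11) makes $\dot a^2$ meromorphic in $a$ at $a=0$, so $\dot a^2$ is a Laurent polynomial in $a$.

Suppose that $r_i\neq0$ for some $x_i\ne0$. A circuit around $a=\sqrt{x_i}$ reverses the sign of that term only. It must also send $1/\dot a$ to $\pm1/\dot a$, so that term is the whole of (11). If there is no such $i$, then $\dot a$ is rational in $a$. Since $\dot a^2$ is real and has no finite non-zero poles, we obtain the following.

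*For any finite mixture of fluids with constant equation of state parameters, and for any $k$ and $\Lambda$, the geodesic time is elementary for every $p$ if*
$$
\dot a^2=q(a)^2\qquad\text{or}\qquad\dot a^2=(\alpha a^2+\beta)\,q(a^2)^2\,, \tag{16}
$$
*where $q$ is a real Laurent polynomial and $\alpha,\beta$ are real constants. In all other cases it is elementary for at most countably many $p$.*

Consider, for instance, dust and radiation with curvature and $\Lambda$:
$$
\dot a^2=\frac{C_r}{a^2}+\frac{C_m}{a}-k+\lambda a^2\,,\qquad \lambda\equiv\frac\Lambda3\,,\quad C_m>0\,.
$$
The odd power excludes the second form in (16). In the first form, $q=q_{-1}/a+q_0+q_1a$. Matching the odd powers gives $2q_{-1}q_0=C_m$ and $q_0q_1=0$, so $q_1=0$. The only solution has $\Lambda=0$, $k=-1$, and $C_m^2=4C_r$.

In particular, *the geodesic time of the ΛCDM model is non-elementary for all but countably many $p$, with or without radiation and curvature.*

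### 3.5 A single fluid with curvature and cosmological constant

Now let
$$
\dot a^2=Ca^{-(1+3w)}-k+\lambda a^2\,,\qquad C>0\,,\quad w\in\mathbb R\,.
$$
For $w=-1$ or $w=-1/3$, Eq. (16) always holds. For other values of $w$ there are three situations.

If $k=\lambda=0$, Eq. (16) holds if and only if $1+3w$ is an even integer. Rescaling $a$ makes all non-zero momenta equivalent, so there are no exceptional values of $p$. We recover the list of [4] without assuming that $w$ is rational.

If exactly one of $k$ and $\lambda$ is non-zero, the non-zero roots of $\dot a^2$ are simple. Equation (16) then requires $\dot a^2=a^{4j}(\alpha a^2+\beta)$ with $j$ an integer. One of the two exponents must be $0$ or $2$, so $j=0$. This leads back to $w=-1$ or $w=-1/3$.

If $k\lambda\ne0$, write $\dot a^2=z^e(\xi_0+\xi_1z^m+\xi_2z^n)$ with $0<m<n$ and $e$ even. Here $z=a$ for the first form in (16), and $z=a^2$ for the second form with $\alpha\beta\neq0$. A non-zero multiple root of a trinomial is exactly double, and the coefficients determine its $z^m$ and $z^n$. There are therefore at most $d=\gcd(m,n)$ such roots.

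- The first form requires $n\le2d$, so the exponents are in arithmetic progression. The fluid term is then proportional to $a^{-2}$, $a$, or $a^4$.
- The second form requires $n$ to be odd and $n\le2d+1$, so $d=1$ and $n=3$. Since $e$ is even, the exponents of $a^2$ are $\{0,1,3\}$ or $\{-2,0,1\}$.

In each of these five cases, Eq. (16) holds exactly when the discriminant vanishes and $\dot a^2$ is positive somewhere. Table 1 gives the result.

**Table 1.** All single-fluid universes with elementary geodesic time for generic $p$. Only the first row appears in [4].

| $w$ | $k$ | Condition on $\lambda=\Lambda/3$ |
|---|---|---|
| $(2n-3)/3,\ n\in\mathbb Z$ | $0$ | $\lambda=0$ |
| $-1$ or $-1/3$ | any | none |
| $1/3$ | $\pm1$ | $4\lambda C=1$ |
| $1$ | $+1$ | $27\lambda^2C=4$ |
| $-2/3$ | $-1$ | $4\lambda=C^2$ |
| $-5/3$ | $-1$ | $\lambda^2=4C$ |
| $-7/3$ | $\pm1$ | $4\lambda^3=-27C$ |

### 3.6 Examples

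Additive constants are omitted below, and $p>0$. For de Sitter space in any of its FLRW slicings, $\dot a^2=\lambda a^2-k$ and
$$
T=\frac1{\sqrt\lambda}\ln\left[\sqrt{\lambda a^2-k}+\sqrt{\lambda(a^2+p^2)}\right].
$$

The closed radiation universe in Table 1 expands away from the Einstein static radius $a_E=(2\lambda)^{-1/2}$ according to $\dot a=\sqrt\lambda\,(a^2-a_E^2)/a$. The substitution $z=a/\sqrt{a^2+p^2}$ gives
$$
\sqrt\lambda\,T=\sinh^{-1}\frac ap+\frac{a_E}{2\sqrt{a_E^2+p^2}}\,
\ln\frac{a\sqrt{a_E^2+p^2}-a_E\sqrt{a^2+p^2}}{a\sqrt{a_E^2+p^2}+a_E\sqrt{a^2+p^2}}\,.
$$

Exceptional momenta do occur. The open radiation universe with $\Lambda=0$ has $\dot a^2=1+C/a^2$, which violates (16). For the single value $p^2=C$, however, one finds $T=a-\sqrt C\arctan(a/\sqrt C)$.

## 4 Range of validity of the geodesic coordinates

### 4.1 Clocks released from rest

Following [1], release clocks from rest at a fixed radius $R_0>0$ at all times $t_0=\sigma\ge t_1$, with $\chi_0<\pi/2$ if $k=+1$. Their momenta are given by (3). Each clock is initially tangent to the surface $R=R_0$, so $\chi_0'=p/(a_0^2\gamma_0)$. Condition (5) then sets $\tau_0$ by a reference clock held at $R_0$, and (6) reduces to
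$$
J=p'L\,. \tag{17}
$$
Using $\dot A=2H(\ddot a/a-A)$, differentiation of (3) gives
$$
\frac{p'}{p}=\frac{(\ddot a/a)(1-kR_0^2/a^2)-H^2AR_0^2}{H(1-AR_0^2)}\,. \tag{18}
$$

*Suppose that, for $t_1\le t<\infty$, the universe expands, obeys the null energy condition $\dot H\le k/a^2$, and satisfies*
$$
AR_0^2<1\,,\qquad \frac{\ddot a}{a}\left(1-\frac{kR_0^2}{a^2}\right)>H^2AR_0^2\,. \tag{19}
$$
*Then $(\tau,R)$ are coordinates, with line element (9), on the entire region between $R=R_0$ and the first clock. If $\dot a\to\infty$, this region contains the apparent horizon at all sufficiently late times, and $AR^2\to\infty$ along every clock.*

To prove this, note that $p<0$. Equations (17)–(19) then give $p'<0$ and $J<0$ for $t>\sigma$. At each time $t$, the clocks with $t_1<\sigma<t$ therefore fill the interval $\chi_0(t)<\chi<\chi(t,t_1)$ exactly once. In particular, no clock returns to $R_0$.

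At release, $E=S_\chi/\gamma>0$. By (10) and the null energy condition, $E$ does not decrease afterwards, so it stays positive.

Since $T\to\infty$ as $t\to\infty$, the region is $\{\sigma>t_1,\ \tau>\tau_0(\sigma)\}$. The function $\tau_0$ is increasing, so each slice of constant $\tau$ is an interval in $\sigma$. By (8), $\partial R/\partial\sigma<0$ on this interval. Thus $(\tau,R)$ is regular and one-to-one.

Finally, the quantity
$$
\chi(t,\sigma)-\chi_0(t)=\int_\sigma^t|p'|\,L\,d\tilde\sigma
$$
is positive and increases with $t$. Each clock therefore stays a finite comoving distance from the origin, and $AR^2=(\dot a^2+k)S^2\to\infty$ if $\dot a\to\infty$. Since $AR_0^2<1$, the horizon eventually lies between $R_0$ and the first clock. This completes the proof.

The second inequality in (19) is sharp. Equality makes $J$ vanish along an entire worldline, and the opposite inequality makes the clock start falling inward.

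For flat ΛCDM the inequality reads $H^2R_0^2<1-\frac32\Omega_m$, where $\Omega_m(t)$ is the matter density parameter. Once it holds, it holds forever, and the other hypotheses are satisfied too. With $\Omega_m=0.3$ today, any $R_0<0.74/H_0$ gives coordinates that cross the apparent horizon.

### 4.2 Global geodesic coordinates

Let the universe exist for $t_-<t<t_+$, with a smooth scale factor and complete, simply connected spatial sections. Fix a time $t_0$ and define
$$
I_\pm=\left|\int_{t_0}^{t_\pm}\frac{dt}{a\sqrt{1+a^2}}\right|.
$$
For any $p\ne0$, the displacement $D$ stays finite as $t\to t_\pm$ if and only if $I_\pm<\infty$. Finiteness of $D$ is one of the notions of "joining the Hubble flow" discussed in [17].

*Equation (4) has a smooth, spherically symmetric solution on the whole spacetime, other than $t+\mathrm{const}$, if and only if*

- *at least one of $I_+$ and $I_-$ is finite, for $k=0$ or $k=-1$;*
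- *both $I_+$ and $I_-$ are finite, for $k=+1$.*

Suppose that such a solution exists. The integral curves of $-\nabla^a\tau$ are radial geodesics with $p=-\partial_\chi\tau$. They extend over all of $(t_-,t_+)$ because $|\dot\chi|<1/a$. By symmetry, the centre $\chi=0$ is one of these curves, as is $\chi=\pi$ for $k=+1$, so no other curve can reach a centre.

Since $\tau\neq t+\mathrm{const}$, some curve has $p\ne0$, and $\chi$ is strictly monotonic along it. Its displacement is finite in the time direction in which $\chi$ decreases. For $k=+1$ it is finite in both directions. This proves necessity.

Conversely, start all the clocks at $t_0$ with $\chi_0=\sigma$, so that $J=1+p'L$. Consider first $k\le0$ and $I_-<\infty$. For $p>0$, let $\mathcal L(p)$ be the limit of $|L|$ as $t\to t_-$. This function is decreasing, and $\int_0^\epsilon\mathcal L\,dp$ is finite because it is the total past displacement at momentum $\epsilon$.

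We construct a smooth non-decreasing $p(\sigma)$ that vanishes near $\sigma=0$, rises to a constant $\epsilon>0$, and obeys $p'\mathcal L(p)\le1$ wherever $p>0$. Put $p_n=2^{-n}\epsilon$ for $n\ge0$. Let $p$ rise from $p_{n+1}$ to $p_n$ over an interval of length
$$
\Delta_n=2p_{n+1}\mathcal L(p_{n+1})+\frac{\epsilon}{(n+1)^2}\,,
$$
using a rescaled copy of a fixed smooth unit step that has slope at most $2$ and is flat at both ends. Then $p'\le1/\mathcal L(p_{n+1})\le1/\mathcal L(p)$.

The total length of the steps is at most $4\int_0^\epsilon\mathcal L\,dp+\pi^2\epsilon/6$, which tends to zero with $\epsilon$. On the $n$-th step, the $j$-th derivative of $p$ is $O(2^{-n}n^{2j})$. Hence $p$ is smooth also where the steps accumulate.

For this profile, $J\ge1$ when $t\ge t_0$, and $J>0$ when $t<t_0$ because $|L|<\mathcal L$. At each time, the map $\sigma\mapsto\chi$ is the identity near the centre and $|\chi-\sigma|$ is bounded, so this map is a diffeomorphism. The resulting $\tau$ is the required global solution.

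The case $I_+<\infty$ follows by time reversal. For $k=+1$, take $\mathcal L$ to be the sum of the past and future limits of $|L|$. Place the ramp, followed by its mirror image, inside $0<\sigma<\pi$. Then $|p'L|<1$ at all times and the same argument applies. This completes the proof.

The areal radius can also be used globally when $k\le0$, $H\ge0$, and $I_-<\infty$. In this case $p\ge0$, so $E>0$. If two events have the same $\tau$ and $\chi_1<\chi_2$, then $\partial_\chi\tau\le0$ implies that the second is not earlier than the first, and hence $R_1<R_2$. For $H\ge0$, the condition $I_-<\infty$ is equivalent to the existence of a particle horizon.

Therefore, *every expanding flat or open universe with a particle horizon is covered entirely by non-comoving coordinates of the form (9)*, apart from the usual degeneracy of polar coordinates.

## 5 Concluding remarks

We have replaced the Chebyshev test of [4] with a necessary and sufficient condition, Eq. (11), valid for all algebraic Friedmann equations and for all finite mixtures of fluids with constant equation of state parameters. For such mixtures it reduces to Eq. (16), which can be checked by factoring $\dot a^2$. Table 1 lists the single-fluid solutions.

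The classification concerns generic momenta. This is the relevant case for the coordinates of Sec. 4.1, whose clocks have a continuum of momenta. We have not determined the countable sets of exceptional momenta, an arithmetic problem of the kind studied by Masser and Zannier [18].

The apparent horizon limits where a clock can be released from rest, but it does not limit the resulting coordinates. These are regular at the horizon and, under the conditions of Sec. 4, cover regions far beyond it or the whole universe. They are therefore available for the study of horizon mechanics and thermodynamics.

## Appendix A: Proof of the Lemma

Set $x=x_*+e^s$. On the chosen branch, all elements of $\mathcal K$ are single-valued meromorphic functions of $s$ in a half-plane $\mathrm{Re}\,s<s_0$. For algebraic $\dot a$, this follows from Puiseux's theorem. In case (a) with $x_*=0$, it holds because the lowest power dominates $Q$, which therefore has no zeros there.

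After decreasing $s_0$, the series $g=\sum_\kappa b_\kappa e^{\kappa s}$ converges absolutely in this half-plane. Its real exponents are bounded below and have no finite accumulation point.

Take $y=-x_*-e^{s_1}$ with real $s_1<s_0-1$. This value is generic for all but countably many $s_1$. With $\zeta=s-s_1$, we have $x+y=e^{s_1}(e^\zeta-1)$.

Let $\mathcal C$ be a fixed thin loop around the segment $[0,2\pi i]$ of the $\zeta$-plane. It encloses exactly two simple zeros of $e^\zeta-1$. Hence $\sqrt{x+y}$, and with it every element of $\mathcal K_y$, is single-valued along $\mathcal C$. The hypothesis of the Lemma then gives
$$
0=\oint_{\mathcal C}\frac{g\,dx}{(x+y)^{N+1/2}}=\sum_\kappa b_\kappa\,Z_\kappa^{(N)}\,e^{(\kappa+1/2-N)s_1}\,,
$$
where
$$
Z_\kappa^{(N)}=\oint_{\mathcal C}\frac{e^{(\kappa+1)\zeta}\,d\zeta}{(e^\zeta-1)^{N+1/2}}\,.
$$
Letting $s_1\to-\infty$ through generic values shows, one exponent at a time, that $b_\kappa Z^{(N)}_\kappa=0$.

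For $N=0$, collapse the loop onto the segment and put $\zeta=2i\theta$. Up to a non-zero constant, $Z^{(0)}_\kappa$ is the beta integral [19, Eq. 5.12.6]
$$
\int_0^\pi\frac{e^{i(2\kappa+3/2)\theta}}{\sqrt{\sin\theta}}\,d\theta
=\frac{\sqrt2\,\pi^{3/2}\,e^{i\pi(\kappa+3/4)}}{\Gamma(-\kappa)\,\Gamma(\kappa+3/2)}\,.
$$
Integrating the derivative of $e^{(\kappa+1)\zeta}(e^\zeta-1)^{-N-1/2}$ around $\mathcal C$ gives
$$
\left(N+\tfrac12\right)Z_\kappa^{(N+1)}=\left(\kappa+\tfrac12-N\right)Z_\kappa^{(N)}\,.
$$
Therefore $Z^{(N)}_\kappa$ is a non-zero multiple of
$$
\frac{1}{\Gamma(-\kappa)\,\Gamma(\kappa+3/2-N)}\,,
$$
which vanishes precisely for the exponents (15). This proves the Lemma.
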